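\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\hM}{\widehat M}
\newcommand{\tD}{\widetilde{\cD}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
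\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Cox Rings of $T$-Varieties of Arbitrary Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal variety with a finitely generated Cox ring and a torus action of any complexity. We give a closed formula for the minimal polyhedral divisor of $\Cox(X)$. It is the convex hull of the Altmann--Petersen divisors of all birational contractions of the quotient, pulled back to a finite abelian covering. The class group may have torsion, and $X$ need not be complete. In positive characteristic the formula describes the normalization of the reduced Cox ring, and a single logarithmic differential form decides whether this is the Cox ring itself. The results extend to the semi-invariants of any connected linear algebraic group.
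\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. Varieties are irreducible and separated.

\subsection{Cox rings and torus actions}\label{setting}
Throughout, $X$ is a normal variety such that $\cO(X)^*=k^*$ and $\Cl(X)$ is finitely generated. These are the usual conditions under which the Cox ring
$$
\Cox(X)=\bigoplus_{D\in\Cl(X)}\Gamma(X,\cO_X(D))
$$
is defined, see \cite[Section 1.4]{ADHL}. Suppose that a torus $T$ acts effectively on $X$. Together with the grading by $\Cl(X)$, this makes a larger torus $\widetilde T$ act on $\Spec\Cox(X)$, with the same complexity $\dim X-\dim T$.

By \cite{AH}, and by \cite{MN} for $p>0$, normal affine varieties with a torus action are encoded by p-divisors. These are divisors with polyhedral coefficients, subject to a positivity condition, on a variety whose dimension is the complexity. We ask for the p-divisor $\cD_{\Cox}$ of $\Spec\Cox(X)$ with respect to $\widetilde T$.

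\subsection{The known cases}\label{known}
Let $p=0$. In complexity zero, $\cD_{\Cox}$ is a positive orthant \cite{Cox}. At the other extreme, Altmann and Wi\'sniewski \cite{AW} treat the trivial torus acting on a projective, $\Q$-factorial variety with torsion free class group. They express $\cD_{\Cox}$ through stable multiplicities of linear systems.

Altmann and Petersen \cite[Theorem 4.2]{AP} solve the problem for complete varieties of complexity one. They attach a simplex to each special fiber of $X\dashrightarrow\PP^1$, add a common tailcone, and pull the resulting divisor back to an abelian covering of $\PP^1$. Ilten and Vollmert \cite{IV} reach higher complexity under two assumptions: $\Cl(X)$ is torsion free, and the Chow quotient of $X$ has Picard group $\Z$.

On the algebraic side, Hausen and S\"u{\ss} \cite[Theorem 1.2]{HS} present $\Cox(X)$, in any complexity, as an algebra over the Cox ring of a quotient $Y$; see also \cite{HHW}. It is easy to turn this into a polyhedral divisor on $Y$ with the correct global sections. But that divisor is usually not semiample, so it is not a p-divisor. In fact, $\Cox(X)$ may have no p-divisor on any finite covering of $Y$, cf.\ (\ref{flop}).

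\subsection{Arbitrary complexity}\label{formula}
Let $\pi:X\dashrightarrow Y$ be the quotient just mentioned. It is chosen so that its prime divisors are exactly the images of those invariant prime divisors of $X$ which do not dominate it, cf.\ (\ref{quotient}). For a prime divisor $P\subset Y$ write
$$
\pi^*P=\sum_{v\in\cV_P}\mu(v)\,D_v,
$$
and let $D_\varrho$, $\varrho\in\cR$, be the invariant prime divisors dominating $Y$. Fix a finite set $\cP$ of prime divisors which generates $\Cl(Y)$ and contains every $P$ for which $\pi^*P$ is not prime. Put $\cV:=\bigcup_{P\in\cP}\cV_P$. The simplices of \cite{AP} are
$$
\Delta_P^c:=\conv\{e(v)/\mu(v)\mid v\in\cV_P\}\subseteq\Q^{\cV\cup\cR}\qquad(P\in\cP),
$$
where $e(v)$, $e(\varrho)$ denote the standard basis vectors.

If $\Cox(X)$ is finitely generated, then $Y$ has finitely many $\Q$-factorial birational contractions $Y_1,\dots,Y_\ell$, the small modifications included. Let $W$ be the smallest normal model with proper birational morphisms $\psi_i:W\to Y_i$ for all $i$. For a divisor $F$ on $Y$, let $F^{(i)}$ be the $\Q$-divisor obtained by pushing $F$ forward to $Y_i$ and pulling it back to $W$. We define
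\begin{align}
\sigma&:=\Q^{\cR}_{\geq0}+\bigcup_{\gamma\in\Eff(Y)^\vee}\ \sum_{P\in\cP}(\gamma\cdot P)\,\Delta_P^c,\tag{A}\label{eq-sigma}\\
\Delta_E&:=\sigma+\conv\bigcup_{i=1}^{\ell}\ \sum_{P\in\cP}\coef_E\big(P^{(i)}\big)\,\Delta_P^c.\tag{B}\label{eq-Delta}
\end{align}
Here $E$ runs through the prime divisors of $W$, and all sums are Minkowski sums.

\begin{theorem}\label{th-intro}
Assume that $\Cox(X)$ is finitely generated and, if $p>0$, that $\Cl(X)$ has no $p$-torsion. Then there is an explicit finite abelian covering $q:C\to W$ such that, up to shifts of the coefficients,
$$
\cD_{\Cox}=q^*\Big(\sum_E\Delta_E\otimes E\Big).
$$
This p-divisor is minimal, i.e.\ $C$ is the Chow quotient of $\Spec\Cox(X)$ by $\widetilde T$. If $\Cl(X)$ is torsion free, then $C=W$.
\end{theorem}

The full statement, with the covering and the shifts, is Theorem~\ref{th-main}. For $Y=\PP^1$ we have $\ell=1$ and recover the theorem of \cite{AP}. In general, none of the $Y_i$ can be left out of the formula, and the formula of \cite{AP} holds unchanged if and only if every effective divisor on $Y$ is semiample, cf.\ Corollary~\ref{cor-sharp}.

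Theorem~\ref{th-main} is proved for the semi-invariants of any connected linear algebraic group. For a Borel subgroup with unipotent radical $U$, it gives the p-divisor of $\Cox(X)^U$ in any complexity. In complexity one, this algebra is studied in \cite{Ve}.

\begin{example}\label{ex-dP}
Let $Y$ be a smooth del Pezzo surface and let $\cP$ contain its $(-1)$-curves. Then $W=Y$, and a $(-1)$-curve $E$ has the coefficient
$$
\Delta_E=\sigma+\conv\Big(\Delta_E^c\ \cup\sum_{P\in\cP\setminus\{E\}}(E\cdot P)\,\Delta_P^c\Big).
$$
The remaining $P\in\cP$ have the coefficient $\sigma+\Delta_P^c$. See (\ref{surfaces}) for the computation.
\end{example}

\subsection{Torsion of order $p$}\label{introP}
If $\Cl(X)$ has $p$-torsion, then $\Cox(X)$ can fail to be normal, and then it has no p-divisor. We determine exactly when this happens. Let $g_1,\dots,g_r$ represent a basis of the $\mathbb F_p$-vector space
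$$
\{g\in k(Y)^*\mid \dv_X g\in p\Div X\}\,\big/\,(k(Y)^*)^p,
$$
and put $\omega:=d\log g_1\wedge\dots\wedge d\log g_r$. Let $B\subset Y$ be the sum of the prime divisors $P$ for which $\pi^*P$ is not reduced.

\begin{theorem}\label{th-introP}
Let $p>0$ and let $\Cox(X)$ be finitely generated. Then the formula of Theorem~\ref{th-intro}, with a possibly inseparable $q$, gives the minimal p-divisor of the normalization of $\Cox(X)_{\rm red}$. The Cox ring is reduced if and only if $\omega\neq0$. It is normal if and only if, in addition, $\omega$ has no zeros in codimension one as a section of $\Omega^r_Y(\log B)$.
\end{theorem}

A ring given by a p-divisor is finitely generated and normal. So the two theorems cover every $X$ as in (\ref{setting}) whose Cox ring has a p-divisor.

\subsection{}
Section~\ref{secPD} recalls p-divisors and presents the Cox ring in terms of invariant divisors. Section~\ref{secContr} involves no group action. It describes the moving part of a divisor on $Y$ as a minimum over all contractions. Section~\ref{secMain} contains the main theorem and its proof, and Section~\ref{secNormal} the normality criterion. Examples follow in Section~\ref{secEx}.

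\section{Polyhedral and Invariant Divisors}\label{secPD}

We identify a prime divisor of a normal variety with its valuation, so that prime divisors on different birational models can be compared. For a $\Q$-divisor $F$ on a normal variety $Y$ we write $\Gamma(Y,F):=\{f\in k(Y)^*\mid\dv f+F\geq0\}\cup\{0\}$.

\subsection{P-divisors}\label{pdiv}
Let $M,N$ be dual lattices and $\sigma\subseteq N_\Q$ a pointed polyhedral cone. Let $W$ be a normal variety which is projective over an affine one. A \emph{polyhedral divisor} is a sum $\cD=\sum_E\Delta_E\otimes E$ over the prime divisors of $W$, where the $\Delta_E\subseteq N_\Q$ are polyhedra with tailcone $\sigma$, almost all equal to $\sigma$. Its evaluations are
$$
\cD(w):=\sum_E\min\langle\Delta_E,w\rangle\,E\qquad(w\in\sigma^\vee).
$$
It is a \emph{p-divisor} if all $\cD(w)$ are $\Q$-Cartier and semiample, and if they are big for $w$ in the interior of $\sigma^\vee$. Here, big means that some multiple has a section with non-empty affine non-vanishing locus. The \emph{ring of $\cD$} is $\bigoplus_{w\in\sigma^\vee\cap M}\Gamma(W,\cD(w))\chi^w$.

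For a p-divisor, $\cD(w)$ defines a morphism from $W$ onto the GIT quotient $W_w:=\Proj\bigoplus_{m\geq0}\Gamma(W,\cD(mw))$. Together, these morphisms map $W$ birationally onto the normalized main component of the inverse limit of the $W_w$. As in \cite{AW}, we call the latter the \emph{Chow quotient}. It depends only on the graded ring. One calls $\cD$ \emph{minimal} if $W$ is the Chow quotient, cf.\ \cite[Section 6, Definition 8.7]{AH}. A finite birational morphism onto a normal variety is an isomorphism. Hence $\cD$ is minimal as soon as $W\to W_{w_1}\times\dots\times W_{w_\ell}$ is finite for some weights $w_1,\dots,w_\ell$.

\subsection{The quotient}\label{quotient}
Let a connected linear algebraic group $G$ act on $X$, and put $K:=k(X)^G$. The case of interest for the introduction is $G=T$. An invariant prime divisor $D\subset X$ is \emph{horizontal} if $\ord_D$ is trivial on $K$. Otherwise it is \emph{vertical}, and $\ord_D|_K=\mu\cdot\ord_P$ for an integer $\mu\geq1$ and a normalized discrete valuation $P$ of $K$. We then say that $D$ lies over $P$. As in (\ref{formula}), the horizontal divisors are $D_\varrho$, $\varrho\in\cR$, and those over $P$ are $D_v$, $v\in\cV_P$, with multiplicities $\mu(v)$. We put $\pi^*P:=\sum_{v\in\cV_P}\mu(v)D_v$.

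\begin{lemma}\label{lem-Y}
The sets $\cR$ and $\cV_P$ are finite. There is a normal variety $Y$ with function field $K$ whose prime divisors are exactly the $P$ with $\cV_P\neq\emptyset$. For almost all of them, $\pi^*P$ is a prime divisor.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ro}, some dense invariant open subset $X'\subseteq X$ has a geometric quotient $X'\to Y'$ with $k(Y')=K$. The extension $k(X)/K$ is separable. After shrinking, we may thus assume that $Y'$ and $X'\to Y'$ are smooth. The fibers are orbits, hence irreducible. So the invariant prime divisors of $X'$ are the preimages of the prime divisors of $Y'$, and they have $\mu=1$.

Only finitely many prime divisors of $X$ miss $X'$. Suppose that one of them lies over $P$. The extension of residue fields has transcendence degree at most $\dim X-\dim Y'$. Hence the residue field of $P$ has transcendence degree at least $\dim Y'-1$ over $k$, so $P$ is a divisorial valuation. Choose a normal projective model of $K$ which carries these finitely many $P$ and the prime divisors of $Y'$. It has only finitely many other prime divisors, and we remove them.
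\end{proof}

Only the prime divisors of $Y$ will matter. For $G=T$, this is the separated orbit space of \cite{HS}. If $X$ is given by a divisorial fan, then $\cR$ and $\cV_P$ consist of the non-contracted rays of the tailfan and the non-contracted vertices of the slice at $P$, and $\mu(v)$ is the denominator of $v$, cf.\ \cite[Section 3]{PS}.

\subsection{Divisor classes}\label{classes}
By construction, $\pi^*$ is injective and $\dv_Xf=\pi^*\dv_Yf$ for $f\in K^*$. In particular, $\cO(Y)^*=k^*$, and $\Cl(Y)$ embeds into
$$
\hM:=\{\text{invariant divisors on }X\}\big/\dv_X(K^*).
$$
If $f\in k(X)^*$ has an invariant divisor, then $gf/f\in\cO(X)^*=k^*$ for all $g\in G$. So $f$ is a semi-invariant, and its weight vanishes exactly if $f\in K$. Thus the kernel of $\hM\to\Cl(X)$ embeds into the character lattice of $G$. It follows that $\hM$ and $\Cl(Y)$ are finitely generated and that
\begin{equation}\label{eq-tors}
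\Tors\hM\hookrightarrow\Cl(X).
\end{equation}

Choose $\cP$ and $\cV$ as in (\ref{formula}). Put $\bN:=\Z^{\cV\cup\cR}$, and identify its dual $\bM$ with the group of divisors generated by the $D_v$, $v\in\cV$, and the $D_\varrho$. Let $\Lambda\subseteq\Z^\cP$ be the lattice of principal divisors on $Y$ supported on $\cP$. The two conditions on $\cP$ give an exact sequence
\begin{equation}\label{eq-seq}
0\to\Lambda\xrightarrow{\pi^*}\bM\to\hM\to0.
\end{equation}
For $D\in\bM_\Q$ we set $\cD^c(D):=\sum_{P\in\cP}\min\langle\Delta_P^c,D\rangle\,P$. Then
\begin{equation}\label{eq-shift}
\cD^c(D+\pi^*F)=\cD^c(D)+F\qquad\text{for }F\in\Q^\cP.
\end{equation}

\subsection{The ring of semi-invariants}\label{rings}
We use the following facts, which are immediate from the construction of the Cox ring in any characteristic. The generic stalk of the Cox sheaf is a $\Cl(X)$-graded algebra whose homogeneous parts are one-dimensional over $k(X)$. Its non-zero homogeneous elements form a group. Taking divisors maps this group onto $\Div X$ with kernel $k^*$, and $\Cox(X)$ is spanned by the elements with effective divisor.

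Let $R\subseteq\Cox(X)$ be the subalgebra spanned by the homogeneous elements whose divisor is effective and invariant. If $G$ is solvable, every class contains an invariant divisor $D$, and the corresponding part of $R$ is spanned by the eigenvectors in $\Gamma(X,D)$. Hence
$$
R=\Cox(X)\ \text{ if $G$ is a torus},
$$
and $R=\Cox(X)^U$ if $G$ is solvable with unipotent radical $U$.

Choose homogeneous elements of $\Cox(X)$ with divisors $D_v$ and $D_\varrho$, and let $x^D$, $D\in\bM$, be the Laurent monomials in them. For $\lambda\in\Lambda$, the monomial $f_\lambda:=x^{\pi^*\lambda}$ lies in $K^*$ and has $\dv_Yf_\lambda=\lambda$. In the group algebra $K[\bM]$ we call $\dv_Xf+D$ the \emph{divisor} of $f\chi^D$. By \eqref{eq-seq}, every invariant divisor arises in this way. Let
$$
S:=\bigoplus_{D\in\bM}S_D\,\chi^D,\qquad S_D:=K\cap\Gamma(X,D),
$$
be the span of the elements with effective divisor. It contains the homogeneous units $\eps_\lambda:=f_\lambda^{-1}\chi^{\pi^*\lambda}$.

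Parts (i) and (ii) of the next lemma follow \cite[(4.4), (4.5)]{AP}. For complete $T$-varieties and $p=0$, part (iii) is due to \cite{HS}.

\begin{lemma}\label{lem-S}
\begin{enumerate}
\item[(i)] The map $\chi^D\mapsto x^D$ induces an isomorphism $S/(\eps_\lambda-1\mid\lambda\in\Lambda)\cong R$. In particular, $R$ is $\hM$-graded.
\item[(ii)] If $\coef_\varrho D\geq0$ for all $\varrho\in\cR$, then $S_D=\Gamma(Y,\cD^c(D))$. Otherwise $S_D=0$.
\item[(iii)] If one of $R$, $S$, $\Cox(Y)$ is finitely generated, then so are the others.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map preserves divisors, so its image is $R$. Dividing by the $\eps_\lambda-1$ leaves one summand $S_D$ for each class in $\hM$. It remains to see that monomials $x^D$ from distinct classes are linearly independent over $K$. We may assume that they have the same degree in $\Cl(X)$. After division by one of them, they become semi-invariant rational functions, with pairwise distinct weights by (\ref{classes}). Since $G$ acts $K$-linearly on $k(X)$, they are independent.

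(ii) For $f\in K^*$, the coefficient of $D_\varrho$ in $\dv_Xf+D$ is $\coef_\varrho D$. That of $D_v$, $v\in\cV_P$, is $\mu(v)\big(\ord_Pf+\coef_vD/\mu(v)\big)$.

(iii) Put $S_Y:=\bigoplus_{F\in\Z^\cP}\Gamma(Y,F)\chi^{\pi^*F}\subseteq S$. By definition, $S_Y/(\eps_\lambda-1)$ is $\Cox(Y)$. It is the Veronese subalgebra of $R$ for the subgroup $\Cl(Y)\subseteq\hM$, so it is finitely generated if $R$ is. Lifts of its homogeneous generators, together with the $\eps_\lambda$, generate $S_Y$. By (ii), a non-zero $S_D$ equals $S_{\pi^*F}$ for $F=\lfloor\cD^c(D)\rfloor$, and $D-\pi^*F\geq0$. Hence $S$ is generated over $S_Y$ by the $\chi^{D_v}$ and $\chi^{D_\varrho}$. Finally, $R$ is a quotient of $S$.
\end{proof}

From now on we assume that these rings are finitely generated.

\section{Contractions of the Quotient}\label{secContr}

In this section, $Y$ is any normal variety with $\cO(Y)^*=k^*$ whose class group and Cox ring are finitely generated. Let $K$ be its function field, $Y_0:=\Spec\cO(Y)$, and $\Eff(Y)\subseteq\Cl(Y)_\Q$ the cone generated by the effective classes.

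\subsection{Contractions}\label{contractions}
A \emph{contraction} of $Y$ is a normal, $\Q$-factorial model $Y'$ of $K$, projective over $Y_0$, all of whose prime divisors are prime divisors of $Y$. The finitely many other prime divisors of $Y$ are said to be \emph{contracted}. Dropping them from a $\Q$-divisor $F$ gives its push forward $F'$ to $Y'$.

We say that $F$ \emph{belongs to} $Y'$ if, for some $m\geq1$, the divisor $mF'$ is Cartier and $\cO_{Y'}(mF')$ is generated by the subspace $\Gamma(Y,mF)\subseteq\Gamma(Y',mF')$. This depends only on the class of $F$ in $\Cl(Y)_\Q$.

For projective, $\Q$-factorial $Y$ and $p=0$, the next statement is part of the theory of Hu and Keel \cite{HK}. We include a proof in the generality that we need.

\begin{proposition}\label{prop-contr}
\begin{enumerate}
\item[(i)] Every $\Q$-divisor with class in $\Eff(Y)$ belongs to some contraction.
\item[(ii)] Let $Y'$ be a contraction. Let $F$ be the sum of the pull back of an ample $\Q$-divisor of $Y'$ and an effective contracted $\Q$-divisor. Then $F$ belongs to $Y'$. The classes of these $F$ form a full-dimensional convex cone.
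\item[(iii)] There are only finitely many contractions, and one of them contracts no divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $U\subseteq Y$ be open, with $\Cl(U)$ finite and $\cO(U)$ finitely generated. We claim that $\Spec\cO(U)$ is a normal, $\Q$-factorial model of $K$ with the same prime divisors as $U$.

For each prime divisor $P\subset U$ choose $h_P\in\cO(U)$ whose divisor on $U$ is a positive multiple of $P$. Clearing poles with these functions shows that $\cO(U)$ has fraction field $K$, and that its localization at the ideal $\sqrt{(h_P)}$ of $P$ is $\cO_{Y,P}$. So this ideal has height one. Every non-zero element of $\cO(U)$ has a power which is a unit times a product of functions $h_P$. Hence every prime of height one contains some $h_P$ and is the ideal of $P$. This proves the claim.

\emph{Step 2.} Choose prime divisors $P_1,\dots,P_n$ whose canonical sections generate $\Cox(Y)$. Their classes generate the full-dimensional cone $\Eff(Y)$. Call a class \emph{general} if it lies on no hyperplane spanned by some of the $[P_j]$. The general classes in $\Eff(Y)$ form finitely many open chambers, whose closures cover $\Eff(Y)$.

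Let $F$ be an integral divisor with class in one of these chambers, and put
$$
Y_F:=\Proj\bigoplus_{m\geq0}\Gamma(Y,mF).
$$
This ring is the degree zero part of $\Cox(Y)[z]$ with $\deg z=-[F]$. So it is finitely generated, and $Y_F$ is projective over $Y_0$. The affine chart of a non-zero $f\in\Gamma(Y,mF)$, $m\geq 1$, is $\Spec\cO\big(Y\setminus\supp(\dv f+mF)\big)$. Hence $Y_F$ is covered by the charts
$$
V_I:=\Spec\cO\Big(Y\setminus\bigcup_{j\in I}P_j\Big),\qquad
I\in\cI:=\Big\{I\ \Big|\ [F]\in\sum_{j\in I}\Q_{>0}[P_j]\Big\}.
$$
Since $[F]$ is general, the classes $[P_j]$, $j\in I$, span $\Cl(Y)_\Q$ for each $I\in\cI$. By Step~1, $Y_F$ is a contraction. The set $\cI$, and hence $Y_F$, depends only on the chamber.

\emph{Step 3.} Let the class of $F_0$ lie in the closure of the chamber of $F$. For a suitable $m$ and every $I\in\cI$, there is $f_I\in\Gamma(Y,mF_0)$ such that $\dv f_I+mF_0$ is supported on the $P_j$, $j\in I$. On $V_I$, the push forward of $mF_0$ is then $-\dv f_I$. So $F_0$ belongs to $Y_F$, which proves (i).

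\emph{Step 4.} Let $Y'$ be a contraction. It is proper over $Y_0$, so $Y\dashrightarrow Y'$ is defined in codimension one, and $\Q$-divisors can be pulled back to $Y$. For $F$ as in (ii), the push forward $F'$ is the given ample divisor, and $\Gamma(Y,mF)=\Gamma(Y',mF')$ for all $m\geq 0$. Thus $F$ belongs to $Y'$. These $F$ form a convex cone, and they span all $\Q$-divisors of $Y$ because every divisor of $Y'$ is a difference of ample ones. This proves (ii). In particular, one of these $F$ is integral and has a general class. Then $Y'=Y_F$, so there are at most as many contractions as chambers.

\emph{Step 5.} By weak approximation, every divisor is linearly equivalent to one not involving $P_1,\dots,P_n$. Hence finitely many prime divisors different from the $P_j$ span $\Cl(Y)_\Q$. Let $F$ be a positive integral combination of them with general class. By Step~1, the chart $\Spec\cO(Y\setminus\supp F)$ of $Y_F$ carries $P_1,\dots,P_n$, and any chart $V_I$ carries all other prime divisors of $Y$. So $Y_F$ contracts nothing.
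\end{proof}

Let $Y_1,\dots,Y_\ell$ be the contractions, numbered so that $Y_1$ contracts no divisor. We replace $Y$ by $Y_1$. Thus $Y$ is now $\Q$-factorial and projective over $Y_0$.

\subsection{Moving parts}\label{moving}
Let $W$ be the normalization of the closure of the common generic point in $Y_1\times_{Y_0}\dots\times_{Y_0}Y_\ell$. The projections $\psi_i:W\to Y_i$ are projective and birational. For a $\Q$-divisor $F$ on $Y$ with push forward $F_i$ to $Y_i$, we put
$$
F^{(i)}:=\psi_i^*F_i\qquad\text{and}\qquad\mov F:=\min_i F^{(i)},
$$
where the minimum is taken coefficientwise. Each map $F\mapsto F^{(i)}$ is linear, preserves effectivity, and sends $\dv_Yf$ to $\dv_Wf$.

\begin{proposition}\label{prop-mov}
Let $F$ be a $\Q$-divisor with class in $\Eff(Y)$.
\begin{enumerate}
\item[(i)] If $F$ belongs to $Y_i$, then $\mov F=F^{(i)}$. In particular, $\mov F$ is always $\Q$-Cartier and semiample.
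\item[(ii)] $\Gamma(W,\mov F)=\Gamma(Y,F)$.
\item[(iii)] If $[F]$ lies in the interior of $\Eff(Y)$, then $\mov F$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $E\subset W$ be a prime divisor. By assumption there are $m\geq1$ and $f\in\Gamma(Y,mF)$ with $\ord_Ef+m\coef_EF^{(i)}=0$. For every $j$, the divisor $\dv_Wf+mF^{(j)}$ is effective. Hence $\coef_EF^{(j)}\geq\coef_EF^{(i)}$.

(ii) We have $\Gamma(W,\mov F)=\bigcap_i\Gamma(W,F^{(i)})=\bigcap_i\Gamma(Y_i,F_i)$. Each of the last spaces contains $\Gamma(Y,F)$, and the one for $i=1$ equals it.

(iii) Choose an ample $\Q$-divisor $H$ on $Y$ with $[F-H]\in\Eff(Y)$. Since $H$ belongs to $Y_1$, we get $\mov F\geq\mov(F-H)+\psi_1^*H$. The first summand is semiample and the second is big.
\end{proof}

\section{The Minimal P-Divisor of the Cox Ring}\label{secMain}

We return to the setting of Section~\ref{secPD}, with $Y$ chosen as at the end of (\ref{contractions}).

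\subsection{The map $Q$}\label{mapQ}
Let $Q:\bN\to\Lambda^*$ be the dual of $\pi^*:\Lambda\to\bM$. Put
$$
\tN:=\ker Q,\qquad A:=\coker Q,\qquad \bL:=\{b\in\Lambda_\Q\mid\pi^*b\in\bM\}.
$$
The group $A$ is finite, and $\bL$ is the lattice dual to $\im Q$. By \eqref{eq-seq}, the dual group $A^*=\bL/\Lambda$ is the torsion subgroup of $\hM$, and the dual lattice of $\tN$ is $\tM=\bM/\pi^*\bL=\hM/A^*$. We regard $R$ as an $\tM$-graded ring. The torus of (\ref{setting}) is $\widetilde T=\Spec k[\tM]$.

Choose a section $s:\im Q\to\bN$ of $Q$, and extend it to $\Lambda^*_\Q$. Let $t:\tM\to\bM$ be dual to the projection ${\rm id}-sQ:\bN\to\tN$. Then $\bM=t(\tM)\oplus\pi^*\bL$.

Every prime divisor $E\subset W$ defines an element $a_E\in\Lambda^*$ by $a_E(\lambda):=\ord_Ef_\lambda$. For $b\in\Lambda_\Q$ we put $b^W:=\sum_Ea_E(b)E$. A multiple of this $\Q$-divisor is principal.

\subsection{The covering}\label{covering}
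Choose a basis $b_1,\dots,b_d$ of $\bL$ and integers $n_j\geq1$ such that the $n_jb_j$ form a basis of $\Lambda$. Put $g_j:=f_{n_jb_j}$ and
$$
\cL:=K[\pi^*\bL]/(\eps_\lambda-1\mid\lambda\in\Lambda)\;\cong\;K[\xi_1,\dots,\xi_d]/(\xi_j^{n_j}-g_j).
$$
We write $\xi^b$ for the class of $\chi^{\pi^*b}$. When $b$ runs through representatives of $A^*$, these classes form a $K$-basis of $\cL$.

\begin{lemma}\label{lem-Kummer}
The algebra $\cL$ has a single prime ideal. If $p\nmid\#A$, which includes the case $p=0$, then $\cL$ is a Galois field extension of $K$ with group isomorphic to $A$. Its ramification index over $E\subset W$ is the order of $a_E$ in $A$.
\end{lemma}

\begin{proof}
Let $\Lambda'/\Lambda$ be the prime-to-$p$ part of $A^*$ (all of $A^*$ if $p=0$), and let $m$ be its exponent. The homomorphism $\Lambda'/\Lambda\to K^*/(K^*)^m$, $b\mapsto f_{mb}$, is injective, because $f_{mb}=h^m$ implies $b=\dv_Yh\in\Lambda$. By Kummer theory, the $\xi^b$ with $b\in\Lambda'$ span a field $\cL'$, which is Galois over $K$ with group dual to $\Lambda'/\Lambda$. If $p\nmid\#A$, then $\cL'=\cL$. Otherwise, every element of $\cL$ has a $p^e$-th power in $\cL'$ for some $e$, so it is invertible or nilpotent.

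Let $p\nmid\#A$. The subfield $K(\xi^b)$ is unramified over $E$ exactly if $a_E(b)\in\Z$. The inertia group is the annihilator of these $b$, so it is generated by $a_E$.
\end{proof}

Let $L$ be the residue field of $\cL$, and let $q:C\to W$ be the normalization of $W$ in $L$. Since $(\xi^b)^m=f_{mb}$ whenever $mb\in\Lambda$, the image of $\xi^b$ in $L$ satisfies
\begin{equation}\label{eq-xi}
\dv_C\xi^b=q^*b^W.
\end{equation}

\subsection{The polyhedra and the main theorem}\label{polyhedra}
Let $\sigma,\Delta_E\subseteq\bN_\Q$ be given by \eqref{eq-sigma} and \eqref{eq-Delta}. The set $\sigma$ consists of the $x\geq0$ such that $\big(\sum_{v\in\cV_P}\mu(v)x_v\big)_{P\in\cP}$ lies in the image of $\Eff(Y)^\vee$ in $\Q^\cP$. So it is a pointed polyhedral cone, and
$$
\cD:=\sum_E\Delta_E\otimes E
$$
is a polyhedral divisor on $W$.

\begin{lemma}\label{lem-eval}
\begin{enumerate}
\item[(i)] An element $D\in\bM_\Q$ lies in $\sigma^\vee$ if and only if $\coef_\varrho D\geq0$ for all $\varrho\in\cR$ and $[\cD^c(D)]\in\Eff(Y)$.
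\item[(ii)] For these $D$ we have $\cD(D)=\mov\cD^c(D)$.
\item[(iii)] $Q(\sigma)=\{0\}$ and $Q(\Delta_E)=\{a_E\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational numbers $c_P\geq0$ we have
$$
\min\Big\langle\sum_Pc_P\Delta_P^c,\,D\Big\rangle=\sum_Pc_P\coef_P\cD^c(D).
$$
For $c_P=\gamma\cdot P$ the right hand side is $\gamma\cdot\cD^c(D)$. This gives (i), since $\Eff(Y)$ is polyhedral. For $c_P=\coef_EP^{(i)}$ it is $\coef_E\cD^c(D)^{(i)}$, which gives (ii).

For $\lambda\in\Lambda$, the linear form $\pi^*\lambda$ has the constant value $\coef_P\lambda$ on $\Delta_P^c$. On the Minkowski sums in \eqref{eq-sigma} it therefore equals $\gamma\cdot\lambda=0$. On those in \eqref{eq-Delta} it equals $\coef_E\lambda^{(i)}=\ord_Ef_\lambda$. This is (iii).
\end{proof}

By (iii), the polyhedra $\widetilde\Delta_E:=\Delta_E-s(a_E)$ lie in $\tN_\Q$. Put $\tD:=\sum_E\widetilde\Delta_E\otimes E$. For $w\in\tM_\Q$ and $b\in\Lambda_\Q$, the form $t(w)+\pi^*b$ is non-negative on $\sigma$ if and only if $w$ is, and in this case
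\begin{equation}\label{eq-split}
\cD\big(t(w)+\pi^*b\big)=\tD(w)+b^W.
\end{equation}
Finally, we define
$$
\cD_{\Cox}:=q^*\tD=\sum_{E'\subset C}e_{E'}\,\widetilde\Delta_{q(E')}\otimes E',
$$
where $e_{E'}$ is the ramification index of $q$ along the prime divisor $E'$.

\begin{theorem}\label{th-main}
Let a connected linear algebraic group act on $X$, and assume that the ring of semi-invariants $R\subseteq\Cox(X)$ is finitely generated.
\begin{enumerate}
\item[(i)] $\cD$ is a minimal p-divisor on $W$ with ring $S$. Thus $\Spec R$ is the subscheme $\{\eps_\lambda=1\mid\lambda\in\Lambda\}$ of the variety of $\cD$.
\item[(ii)] $\Spec R$ is irreducible, and $\cD_{\Cox}$ is a minimal p-divisor on $C$ whose ring is the normalization of $R_{\rm red}$.
\item[(iii)] If $p\nmid\#A$, then the ring of $\cD_{\Cox}$ is $R$ itself.
\end{enumerate}
\end{theorem}

By \eqref{eq-tors} and Lemma~\ref{lem-Kummer}, this implies Theorem~\ref{th-intro}. The proof occupies the next two paragraphs.

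\subsection{Positivity and minimality}\label{proof1}
By Lemma~\ref{lem-eval} and Proposition~\ref{prop-mov}(i), all evaluations of $\cD$ are $\Q$-Cartier and semiample. Let $D$ be an interior point of $\sigma^\vee$. Then $D+\pi^*F\in\sigma^\vee$ for all small $F\in\Q^\cP$. By \eqref{eq-shift}, the class of $\cD^c(D)$ is an interior point of $\Eff(Y)$, so $\cD(D)$ is big. Hence $\cD$ is a p-divisor.

For $D\in\sigma^\vee\cap\bM$, Proposition~\ref{prop-mov}(ii) and Lemma~\ref{lem-S}(ii) give
$$
\Gamma(W,\cD(D))=\Gamma(Y,\cD^c(D))=S_D.
$$
For $D\notin\sigma^\vee$ we have $S_D=0$ by Lemmas~\ref{lem-S}(ii) and~\ref{lem-eval}(i). So the ring of $\cD$ is $S$. By \eqref{eq-split}, $\tD$ is a p-divisor, too, and so is its pull back $\cD_{\Cox}$ under the finite surjection $q$.

For each $i$, Proposition~\ref{prop-contr}(ii) yields an $F\in\Z^\cP$ which belongs to $Y_i$ and has an ample push forward $F_i$. Then $\cD(\pi^*F)=\psi_i^*F_i$, so the GIT quotient for the weight $\pi^*F$ is $Y_i$. Since $W\to\prod_iY_i$ is finite, $\cD$ is minimal by (\ref{pdiv}).

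Write $\pi^*F=t(w)+\pi^*b$. By \eqref{eq-split}, $\cD_{\Cox}(w)$ is $\Q$-linearly equivalent to $q^*\psi_i^*F_i$. So the GIT quotient for $w$ is the normalization $C_i$ of $Y_i$ in $L$. The morphism $C\to\prod_iC_i$ is finite, because $C\to\prod_iY_i$ is. Hence $\cD_{\Cox}$ is minimal as well.

\subsection{The ring of $\cD_{\Cox}$}\label{proof2}
Denote this ring by $R'\subseteq L[\tM]$. It is normal, being cut out of $L[\tM]$ by valuations. By Lemma~\ref{lem-S}(i) and the splitting of $\bM$,
$$
R\subseteq K[\bM]/(\eps_\lambda-1)=\cL[\tM],
$$
and the part of $R$ of degree $w$ is $\bigoplus_bS_{t(w)+\pi^*b}\,\xi^b\chi^w$, with $b$ running through representatives of $A^*$. The nilradical of $\cL[\tM]$ is the kernel of the map onto the domain $L[\tM]$. Hence $\Spec R$ is irreducible, and $R_{\rm red}$ is the image of $R$ in $L[\tM]$.

Let $w\in\tM$ be non-negative on $\sigma$. By \eqref{eq-xi}, \eqref{eq-split} and (\ref{proof1}), every $f\in K$ satisfies
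\begin{equation}\label{eq-eigen}
f\xi^b\in\Gamma\big(C,q^*\tD(w)\big)\iff f\in\Gamma\big(W,\tD(w)+b^W\big)=S_{t(w)+\pi^*b}.
\end{equation}
In particular, $R_{\rm red}\subseteq R'$. If $p\nmid\#A$, then $\cL=L$, and $L=\bigoplus_bK\xi^b$ is the eigenspace decomposition under the Galois group. The subspace $\Gamma(C,q^*\tD(w))$ is stable under this group, so it is the sum of its intersections with the $K\xi^b$. Now \eqref{eq-eigen} gives $R'=R$, which is (iii).

In general, every homogeneous element of $K[\bM]$ is a quotient of two homogeneous elements of $S$, because its divisor is a difference of effective invariant divisors. Hence $R_{\rm red}$, $R'$ and $L[\tM]$ have the same fraction field.

It remains to show that $R'$ is integral over $R_{\rm red}$. Let $y\in\Gamma(C,q^*\tD(w))$, and let $y^m+c_1y^{m-1}+\dots+c_m=0$ be its minimal equation over $K$. For any extension of $\ord_E$ to an algebraic closure of $K$, all conjugates of $y$ have value at least $-\coef_E\tD(w)$. Therefore $c_j\in\Gamma(W,j\tD(w))=S_{t(jw)}$. So $y\chi^w$ is a root of a monic polynomial with the coefficients $c_j\chi^{jw}\in R_{\rm red}$. This finishes the proof of Theorem~\ref{th-main}.\qed

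\subsection{Comparison with complexity one}\label{comparison}
In \cite{AP}, the coefficients are described in two ways: as $\Delta_P^c+\sigma$, and as fibers of $Q$ in the positive orthant. We now examine how far each description extends. For $P\notin\cP$ put $\Delta_P^c:=\{0\}$. Let $\cP_i\subseteq\cP$ consist of the divisors not contracted by $Y_i$.

\begin{corollary}\label{cor-sharp}
\begin{enumerate}
\item[(i)] A prime divisor $P\subset Y$ satisfies $\Delta_P=\Delta_P^c+\sigma$ if and only if no $Y_i$ contracts it.
\item[(ii)] The sum $\sum_P(\Delta_P^c+\sigma)\otimes P$ is a p-divisor on $Y$ if and only if every effective divisor on $Y$ is semiample. This is equivalent to $\ell=1$.
\item[(iii)] The evaluation map of $\cD$, and hence that of $\cD_{\Cox}$, has exactly
$$
\sum_{i=1}^\ell\ \prod_{P\in\cP_i}\#\cV_P
$$
maximal cones of linearity. Omitting any index $i$ from \eqref{eq-Delta} changes $\cD$.
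\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $Y_i$ does not contract $P$, then the $i$-th Minkowski sum in \eqref{eq-Delta} for $E=P$ is $\Delta_P^c$. Suppose that $Y_i$ contracts $P$. Let $F$ be the sum of $P$ and the pull back of an ample divisor of $Y_i$. It belongs to $Y_i$, so $\coef_P\mov F=\coef_PF-1$. This equation is preserved by $\Q$-linear equivalence, so we may assume $F\in\Q^\cP$. Then the minima of $\pi^*F$ on $\Delta_P$ and on $\Delta_P^c+\sigma$ differ by $1$.

(ii) If the sum is a p-divisor, then evaluating it at the weights $\pi^*F$ shows that all effective classes are semiample. If the latter holds, every interior class of $\Eff(Y)$ is the sum of an ample and a semiample class, hence ample. Then all models $Y_F$ in the proof of Proposition~\ref{prop-contr} equal $Y$, so $\ell=1$. If $\ell=1$, the sum is $\cD$.

(iii) For an index $i$ and a choice $\mathbf v=(v_P)\in\prod_{P\in\cP_i}\cV_P$, consider the linear map
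$$
\Phi_{i,\mathbf v}(D):=\sum_{P\in\cP_i}\frac{\coef_{v_P}D}{\mu(v_P)}\,P^{(i)}.
$$
By Lemma~\ref{lem-eval}(ii) and Proposition~\ref{prop-mov}(i), $\cD$ is the minimum of these maps on $\sigma^\vee$ and agrees with one of them at every point. It agrees with $\Phi_{i,\mathbf v}$ at $\pi^*F+D'$ whenever $F\in\Q^\cP$ belongs to $Y_i$ and $D'\in\bM_\Q$ is effective and involves none of the $D_{v_P}$. By Proposition~\ref{prop-contr}(ii), these points fill a full-dimensional cone.

It remains to see that the $\Phi_{i,\mathbf v}$ are pairwise distinct. If $\Phi_{i,\mathbf v}=\Phi_{j,\mathbf v'}$, then composing with $\pi^*$ gives $F^{(i)}=F^{(j)}$ for all $F\in\Q^\cP$. Take $F$ with $F_i$ ample. Then $F_j$ is semiample and defines a birational morphism $Y_j\to Y_i$. By symmetry, $i=j$. Comparing the coefficients of each $P\in\cP_i$ now gives $\mathbf v=\mathbf v'$.
\end{proof}

The second description survives once $\cP$ is large enough. It has the shape of the toric downgrade formula of \cite[Section 11]{AH}.

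\begin{corollary}\label{cor-fiber}
If the canonical sections of the $P\in\cP$ generate $\Cox(Y)$, then
$$
\sigma=Q^{-1}(0)\cap\Q_{\geq0}^{\cV\cup\cR}\qquad\text{and}\qquad\Delta_E=Q^{-1}(a_E)\cap\Q_{\geq0}^{\cV\cup\cR}.
$$
\end{corollary}

\begin{proof}
By the assumption and Lemma~\ref{lem-S}(ii), $S_D$ is spanned by the $f_\lambda$ with $D+\pi^*\lambda\geq0$. So the weight cone $\sigma^\vee$ of $S$ is the sum of the positive orthant and $\pi^*\Lambda_\Q$. Dualizing gives the first equation. For $D\in\sigma^\vee$, the semiampleness of $\cD(D)$ yields
$$
\min\langle\Delta_E,D\rangle=\max\{-a_E(\lambda)\mid\lambda\in\Lambda_\Q,\ D+\pi^*\lambda\geq0\}.
$$
By linear programming duality, this is $\min\{\langle x,D\rangle\mid x\geq0,\ Q(x)=a_E\}$.
\end{proof}

\section{Normality in Positive Characteristic}\label{secNormal}

\subsection{The criterion}\label{criterion}
Let $p>0$. Number the basis of (\ref{covering}) so that $p$ divides $n_j$ exactly for $j\leq r$. The map $g\mapsto\frac1p\dv_Xg$ identifies the $\mathbb F_p$-vector space of (\ref{introP}) with the $p$-torsion of $\hM$, so $g_1,\dots,g_r$ is a basis of it. The form
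$$
\omega=d\log g_1\wedge\dots\wedge d\log g_r\in\Omega^r_{K/k}
$$
is independent of the basis up to a factor in $\mathbb F_p^*$. For $r=0$ it equals $1$.

Along any prime divisor $P\subset Y$, the form $\omega$ has at most a logarithmic pole. If some $\mu(v)$, $v\in\cV_P$, is prime to $p$, then $p$ divides $\ord_Pg_j$ for all $j\leq r$, and $\omega$ is regular at $P$. Recall that $B$ is the sum of the $P$ with some $\mu(v)>1$. Thus, in codimension one, $\omega$ is a section of $\Omega_Y^r(\log B)$.

\begin{theorem}\label{th-normal}
The ring $R$ is reduced if and only if $\omega\neq0$. It is normal, and hence equal to the ring of $\cD_{\Cox}$, if and only if $\omega\neq0$ and $\omega$ vanishes along no prime divisor as a section of $\Omega^r_Y(\log B)$.
\end{theorem}

Together with Theorem~\ref{th-main}(ii), this gives Theorem~\ref{th-introP}. The proof uses two known devices. The singularities of a $\mu_p$-torsor are detected by a logarithmic form, as in \cite{BM}. And a scheme with an action of a diagonalizable group can be studied through the induced scheme with a torus action, as in \cite{Br,MT}. For $\Spec R$, the induced scheme is $\Spec S$.

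\subsection{Proof of Theorem \ref{th-normal}}

\subsubsection{}
Let $Z:=\Spec S$, a normal variety with an action of $\TT:=\Spec k[\bM]$. The units $\eps_\lambda$ define a morphism $\phi:Z\to\TT':=\Spec k[\Lambda]$ whose fiber over $1$ is $\Spec R$. It is equivariant for the homomorphism $\TT\to\TT'$ given by $\pi^*$, which is faithfully flat with Cohen--Macaulay fibers. The action identifies $Z\times_{\TT'}\TT$ with $\TT\times\Spec R$ as a scheme over $\TT$.

Serre's condition $(S_2)$ ascends along flat morphisms with Cohen--Macaulay fibers and descends along faithfully flat ones \cite[Theorem 23.9]{Ma}. Hence $R$ satisfies $(S_2)$. Let $Z'\subseteq Z$ be the closed, $\TT$-invariant subset where $\phi$ is not smooth. Its preimage in $\TT\times\Spec R$ is $\TT$ times the singular locus of $\Spec R$. By Serre's criteria, $R$ is reduced if and only if $Z'\neq Z$, and $R$ is normal if and only if $Z'$ has codimension at least two.

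\subsubsection{}
Put $\eps_j:=\eps_{n_jb_j}$. At a smooth point of $Z$, the morphism $\phi$ is smooth exactly if the forms
$$
d\log\eps_j=n_j\,d\log\chi^{\pi^*b_j}-d\log g_j\qquad(j=1,\dots,d)
$$
are linearly independent there. Since $\pi^*\bL$ is a direct summand of $\bM$, there are $\nu_i\in\bN$ with $\langle\nu_i,\pi^*b_j\rangle=\delta_{ij}$. The derivation $f\chi^D\mapsto\langle\nu_i,D\rangle f\chi^D$ of $S$ is a vector field on $Z$ which pairs with $d\log\eps_j$ to $n_j\delta_{ij}$. So a linear relation at a point cannot involve any index $j>r$. For $j\leq r$ we have $d\log\eps_j=-d\log g_j$. Hence, on the smooth locus of $Z$, the set $Z'$ is the zero set of the pull back of $\omega$.

As $k(Z)$ is purely transcendental over $K$, this proves the first assertion. Assume from now on that $\omega\neq0$. We have to decide whether its pull back vanishes along a $\TT$-invariant prime divisor of $Z$.

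\subsubsection{}
Every invariant prime divisor $D_0\subset X$ is the divisor of a homogeneous element $z\in S$. This element is prime, since a homogeneous element of $S$ is divisible by $z$ exactly if its divisor contains $D_0$. Every non-zero homogeneous element of $S$ is a unit times a product of such primes. So they define all $\TT$-invariant prime divisors of $Z$. Inverting the homogeneous elements whose divisor does not contain $D_0$, we obtain the ring $S_{(D_0)}$ spanned by the $f\chi^D$ with $\ord_{D_0}f+\coef_{D_0}D\geq0$. There are three cases.

If $D_0$ is horizontal, then $S_{(D_0)}$ is a Laurent polynomial ring over $K[z]$ with $z=\chi^{D_0}$. Here $\omega$ does not vanish along $z=0$.

If $D_0=\pi^*P$ with $P\notin\cP$, then $S_{(D_0)}=\cO_{Y,P}[\bM]$. Here the pull back of $\omega$ vanishes exactly if $\omega$ vanishes along $P$ as a section of $\Omega_Y^r$. Note that $P\not\subseteq B$.

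Finally, let $D_0=D_v$ with $v\in\cV_P$, $P\in\cP$, and put $\mu:=\mu(v)$. Choose a uniformizer $\tau$ and elements $y_2,\dots,y_c$ of $\cO_{Y,P}$ such that $d\tau,dy_2,\dots,dy_c$ is a basis of $\Omega_{Y,P}$. With $z:=\chi^{D_v}$ and $u:=\tau z^{-\mu}$, the ring $S_{(D_v)}$ is a Laurent polynomial ring over
$$
\cO_{Y,P}[z,u^{\pm1}]/(uz^\mu-\tau).
$$
The module of differentials of the latter ring is free on $dz,du,dy_2,\dots,dy_c$. Write $\omega=\frac{d\tau}{\tau}\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are forms in the $dy_i$ with coefficients in $\cO_{Y,P}$. The pull back of $\omega$ is
$$
\frac{du}{u}\wedge\alpha\;+\;\mu\,\frac{dz}{z}\wedge\alpha\;+\;\beta,
$$
and the three summands involve disjoint sets of basis forms. By (\ref{criterion}), $\tau$ divides $\alpha$ if $p\nmid\mu$. So for $\mu>1$ the middle summand always vanishes along $z=0$. Thus the pull back is non-zero along $z=0$ if and only if
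\begin{enumerate}
\item[(a)] $\mu=1$, and $\alpha/\tau$ or $\beta$ is non-zero along $P$; or
\item[(b)] $\mu>1$, and $\alpha$ or $\beta$ is non-zero along $P$.
\end{enumerate}
The condition in (a) says that $\omega$ does not vanish along $P$ as a section of $\Omega^r_Y$. The one in (b) says the same for $\Omega^r_Y(\log P)$.

If $P\not\subseteq B$, only (a) occurs over $P$. If $P\subseteq B$, then (b) occurs. Should (a) occur as well, then $\tau$ divides $\alpha$, and the condition in (b) implies the one in (a). In all cases, the conditions over $P$ amount to the non-vanishing of $\omega$ along $P$ in $\Omega_Y^r(\log B)$.\qed

\subsection{Complexity one}\label{curveP}
For $Y=\PP^1$ the criterion becomes numerical.

\begin{corollary}\label{cor-P1}
Let $Y=\PP^1$, and let $h$ be the number of points $P$ such that $\pi^*P$ is divisible by $p$. Then $R$ is reduced if and only if $h\leq2$. It is normal if and only if either $h\leq1$, or $h=2$ and all other divisors $\pi^*P$ are reduced.
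\end{corollary}

\begin{proof}
The divisor $\dv_Xg$ is divisible by $p$ exactly if $p$ divides the order of $g$ outside these $h$ points. Hence $r=\max\{h-1,0\}$. For $h\leq1$ we have $\omega=1$, and for $h\geq3$ we have $\omega=0$. For $h=2$, move the two points to $0$ and $\infty$. Then $\omega=dy/y$ for a coordinate $y$ of $\PP^1$. As a section of $\Omega^1_Y(\log B)$, it vanishes precisely at the points of $B\setminus\{0,\infty\}$.
\end{proof}

\section{Examples}\label{secEx}

\subsection{Complexity two}\label{surfaces}
If $X$ is complete of complexity two, then $Y$ is a projective surface, and the formula needs only intersection numbers. Let $J$ be a set of curves in $Y$, possibly empty, with negative definite intersection matrix. There are finitely many such sets because $\Eff(Y)$ is generated by finitely many curves. For a $\Q$-divisor $F$, let $F^J$ be the unique $\Q$-divisor which differs from $F$ by a combination of the curves in $J$ and is orthogonal to all of them.

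\begin{corollary}
If $Y$ is a projective surface, then $W=Y$ and
$$
\Delta_E=\sigma+\conv\bigcup_J\ \sum_{P\in\cP}\coef_E(P^J)\,\Delta_P^c.
$$
\end{corollary}

\begin{proof}
The inverse of $Y\dashrightarrow Y_i$ contracts no curve. By Zariski's main theorem, $Y\to Y_i$ is a morphism. Hence $W=Y$, and $F^{(i)}=F^J$ for the set $J$ of curves contracted by $Y_i$. This gives one inclusion.

For any $J$, the linear map $F\mapsto F^J$ fixes principal divisors. It also preserves effectivity, because the inverse of the intersection matrix of $J$ has non-positive entries. The proof of Proposition~\ref{prop-mov}(i) therefore shows $\mov F\leq F^J$. Taking $F=\cD^c(D)$ with $D\in\sigma^\vee$, we see that the Minkowski sum for $J$ lies in $\Delta_E$.
\end{proof}

On a smooth del Pezzo surface, $J$ consists of disjoint $(-1)$-curves, and $P^J=P+\sum_{E\in J}(E\cdot P)E$. This proves the claim of Example~\ref{ex-dP}.

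\begin{example}
Let $X$ be the Grassmannian of planes in $k^5$ with its maximal torus. Then $Y$ is the del Pezzo surface of degree five and $\cR=\emptyset$. Over each of the ten lines $E_{ij}$ lies a single Pl\"ucker divisor, with $\mu=1$. With $\cP$ the set of these lines,
$$
\Delta_{E_{12}}=\sigma+\conv\{e_{12},\ e_{34}+e_{35}+e_{45}\},
$$
and the other coefficients follow by symmetry. See \cite{AHe} for the cones over these Grassmannians.
\end{example}

\subsection{A flop in the quotient}\label{flop}
Arbitrary multiplicities can be realized over any smooth projective $Y$ by the method of divisorial polytopes \cite{IS}. For $P\in\cP$ choose a finite non-empty set $\cV_P\subset\Q$ and a concave, piecewise affine function $\Psi_P$ on $[0,1]$, defined over $\Q$, with exactly these slopes. Then
$$
X:=\Proj_Y\bigoplus_{m\geq0}\ \bigoplus_{u=0}^m\cO_Y\Big(\sum_P\lfloor m\Psi_P(u/m)\rfloor\,P\Big)
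$$
is a normal projective $k^*$-variety which is flat over $Y$. It has two horizontal divisors. The divisors over $P$ correspond to the $v\in\cV_P$, and $\mu(v)$ is the denominator of $v$.

\begin{example}
Let $p\neq2$, and let $Y$ be a small resolution of the cone in $\PP^4$ over a smooth quadric surface. Its contractions are the two small resolutions. So $W$ is the blow up of the vertex; let $E$ be its exceptional divisor. Let $P_1$ be a hyperplane section missing the vertex, $P_2$ a general one through the vertex, and $P_3,P_4$ planes from the two different rulings. Take $\cV_{P_1}=\cV_{P_2}=\{\frac12\}$ and $\cV_{P_3}=\cV_{P_4}=\{0,1\}$. The four simplices are
$$
\{e_1/2\},\qquad\{e_2/2\},\qquad\conv\{e_3,e_4\},\qquad\conv\{e_5,e_6\}.
$$
The two generators of $\Eff(Y)^\vee$ have the degrees $(1,1,1,0)$ and $(1,1,0,1)$ on $P_1,\dots,P_4$. The coefficients of $E$ in the $P_j^{(i)}$ are $(0,1,1,0)$ for one resolution and $(0,1,0,1)$ for the other. Hence
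\begin{align*}
\sigma&=\Q_{\geq0}^\cR+\cone\{e_1+e_2+2e_j\mid j=3,\dots,6\},\\
\Delta_{P_j}&=\sigma+\Delta_{P_j}^c,\\
\Delta_E&=\sigma+e_2/2+\conv\{e_3,e_4,e_5,e_6\}.
\end{align*}
So a tetrahedron appears at a divisor which is not visible on $Y$. In the basis $P_2-P_1$, $P_3+P_4-P_1$ of $\Lambda$, and without the two zero columns for $\cR$, we have
$$
Q=\begin{pmatrix}-2&2&0&0&0&0\\-2&0&1&1&1&1\end{pmatrix},\qquad a_E=\begin{pmatrix}1\\1\end{pmatrix}.
$$
Thus $A=\Z/2\Z$, and $C\to W$ is a double covering branched along $P_1$, $P_2$ and $E$. By minimality, the base of every p-divisor of $\Cox(X)$ dominates $C$. So it is never finite over $Y$, although $X\to Y$ is a flat morphism.
\end{example}

\subsection{A surface in characteristic three}
The last example of \cite{AP} is the $k^*$-surface with $\cR=\emptyset$ whose three slices have the vertex sets $\{\frac23\}$, $\{\frac23\}$ and $\{-\frac32,-1\}$. Here $A=\Z/3\Z$. For $p\neq3$, Theorem~\ref{th-main} describes its Cox ring on a cyclic triple covering of $\PP^1$.

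For $p=3$ the covering is inseparable. We have $h=2$, and the third fiber is not reduced. By Corollary~\ref{cor-P1}, the Cox ring is reduced but not normal. This agrees with its trinomial relation, which becomes $(x_1+x_2)^3+x_3^2x_4$. So in this case the formula of \cite{AP} gives the normalization and not the Cox ring. If the third vertex set is changed to $\{-\frac53,-\frac23\}$, then $h=3$. The relation becomes $(x_1+x_2+x_3x_4)^3$, and the Cox ring is not reduced.

\begin{thebibliography}{ADHL}

\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.

\bibitem[AHe]{AHe} K.~Altmann and G.~Hein, \emph{A fansy divisor on $\overline M_{0,n}$}, J. Pure Appl. Algebra 212 (2008), 840--850.

\bibitem[AP]{AP} K.~Altmann and L.~Petersen, \emph{Cox rings of rational complexity one $T$-varieties}, arXiv:1009.0478.

\bibitem[AW]{AW} K.~Altmann and J.~A.~Wi\'sniewski, \emph{P-divisors of Cox rings}, arXiv:0911.5167.

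\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem[BM]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem[Br]{Br} M.~Brion, \emph{Equivariantly normal varieties for diagonalizable group actions}, arXiv:2405.12020.

\bibitem[Cox]{Cox} D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[HHW]{HHW} J.~Hausen, C.~Hische and M.~Wrobel, \emph{On torus actions of higher complexity}, arXiv:1802.00417.

\bibitem[HS]{HS} J.~Hausen and H.~S\"u{\ss}, \emph{The Cox ring of an algebraic variety with torus action}, arXiv:0903.4789.

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

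\bibitem[IS]{IS} N.~O.~Ilten and H.~S\"u{\ss}, \emph{Polarized complexity-1 $T$-varieties}, Michigan Math. J. 60 (2011), 561--578.

\bibitem[IV]{IV} N.~O.~Ilten and R.~Vollmert, \emph{Upgrading and downgrading torus actions}, arXiv:1103.4010.

\bibitem[MN]{MN} G.~Mart\'inez-N\'u\~nez, \emph{Polyhedral divisors and algebraic torus actions over arbitrary fields}, arXiv:2506.22734.

\bibitem[MT]{MT} G.~Mart\'inez-N\'u\~nez and R.~Terpereau, \emph{Classification of equivariantly normal curves via Altmann--Hausen--S\"u{\ss} theory}, arXiv:2607.06494.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[PS]{PS} L.~Petersen and H.~S\"u{\ss}, \emph{Torus invariant divisors}, arXiv:0811.0517.

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963), 487--489.

\bibitem[Ve]{Ve} A.~Vezier, \emph{Equivariant Cox ring}, arXiv:2009.08675.

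\end{thebibliography}

\end{document}
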